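\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\csum}{C_{\mathrm{sum}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
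\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}

\title{On the Optimal Sum Rate of Integer-Forcing Precoding with Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer-forcing (IF) precoding with a single shaping lattice is known to come within $0.27$ bits of the high-SNR sum capacity of the two-receiver MIMO broadcast channel. With more receivers, its optimal performance has been explored mainly by numerical search.

This paper determines that performance under Rayleigh fading with $K$ receivers and $M\ge K$ antennas, $M=O(K)$. For every SNR and every number $L$ of shaping lattices, the sum rate optimized over all integer matrices and all beamformers is found to within $o(K)$. It is attained in cubic time, without lattice basis reduction. With one lattice and $\mathsf{SNR}\le K$, IF has no per-user advantage over linear precoding. For $M=K$ and $\mathsf{SNR}\ge K$, its gap to sum capacity is $\ln(1+\ln K)+o(1)$ nats per user, whereas zero-forcing loses about $\ln K$ at high SNR. Each further lattice applies the map $y\mapsto\ln(1+y)$ to this gap. Hence $\log^*K-O(1)$ shaping lattices are necessary and sufficient for a bounded gap per user.
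\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{transmitter} with $M$ antennas and channel knowledge can serve $K\le M$ receivers at once, and dirty-paper coding (DPC) does so at the largest possible sum rate \cite{Caire,Viswanath}. DPC encodes the users one after another, each against the interference created by the previous ones. Much of the literature on the multiple-input multiple-output (MIMO) broadcast channel asks how much rate must be given up to avoid this long chain of operations.

For zero-forcing (ZF) precoding the answer is known. Under Rayleigh fading with $M=K$, its average high-SNR gap to sum capacity is $\sum_{i=1}^K(K/i-1)$ nats \cite{Lee}, or about $\ln K$ per user. This paper answers the question for integer-forcing (IF) precoding.

\subsection{Integer-Forcing Precoding}

In IF precoding \cite{Hong,He}, the transmitter shapes the channel into an approximation of an integer matrix $\bA$, and each receiver decodes one integer combination of lattice codewords. The messages are inverted in advance over a finite field, so that this combination is the one the receiver wants. The technique descends from compute-and-forward \cite{Nazer} and the IF receiver \cite{Zhan}.

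The simplest form uses one shaping lattice, and all streams are encoded in parallel. The general form \cite{He} allows shaping lattices of different second moments, which are processed in order. The number $L$ of distinct shaping lattices thus measures how sequential the encoder is.

\subsection{Related Work}

Silva, Pivaro, Fraidenraich and Aazhang \cite{Silva} posed the sum-rate problem for $L=1$ and introduced diagonally-scaled exact IF (DIF) and its regularized version (RDIF). They optimized DIF for $K=2$ at high SNR and bounded its gap by $0.27$ bits. They left $K>2$ open, with encouraging simulations for $K=4$.

Later work on $K>2$ has been algorithmic. Venturelli and Silva \cite{Venturelli} gave a cubic-time heuristic with a unit triangular $\bA$. Qin \emph{et al.} \cite{Qin} proved that the unimodular coefficient search is NP-hard and proposed a stochastic method. He, Nazer and Shamai \cite{He} proved an uplink-downlink duality and a gap of order $K\log K$, with no limit on $L$. We know of no earlier converse for the fully optimized scheme under fading.

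Several of our tools are borrowed. The fixed-point equation \eqref{eq:tau} is due to Tse and Hanly \cite{TseHanly}. Large-system results for regularized ZF with optimized user loading appear in \cite{Wagner,Muharar}, and for groupwise successive decoding in \cite{CaireCDMA}. Theorem~\ref{thm:dual} recasts the duality of \cite{He} by the weighted mean-square-error device of \cite{Christensen}. Our construction combines Babai's rounding \cite{Babai} with the idea behind lattice DPC \cite{Erez}. Lemma~\ref{lem:sparse} is an estimate of restricted isometry type \cite{Candes}.

\subsection{Outline of This Work}

Our main result, Theorem~\ref{thm:main}, gives the optimal IF sum rate to within $o(K)$, uniformly in the SNR and in $L$. It says that the best IF precoder performs like DPC across $L$ groups of users, with linear precoding inside each group. In addition, a vanishing fraction of the users may be served through very fine integer combinations, at a cost of $\ln K$ nats each.

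For $M=K$ and $\mathsf{SNR}\to\infty$, at any speed, the gap per user is
\[
f_L\bigl(\ln\min\{K,\mathsf{SNR}\}\bigr)+o(1)\quad\text{nats},
\]
where $f_L$ is the $L$-fold iterate of $y\mapsto\ln(1+y)$. For DIF, the average high-SNR gap is at most $K\ln(1+\ln K)$ for every $K$, and this is tight to within $o(K)$. The converse covers every integer matrix and every beamformer, however they depend on the channel.

Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:problem} states and reformulates the problem. Section~\ref{sec:scheme} gives a precoder for an arbitrary channel matrix. Section~\ref{sec:main} proves its asymptotic optimality, and Section~\ref{sec:gap} evaluates the gap to sum capacity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Rates are in nats. We write $\ln^+x=\max\{0,\ln x\}$, $[K]=\{1,\dots,K\}$, and
\[
\psi(x)=\frac{x}{1+x},\qquad \lambda=\ln K,\qquad \epsilon_K=\frac{(\ln\lambda)^2}{\lambda}.
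\]
A subscript $\cS$ selects the entries of a vector, the rows of $\bH$, or a principal submatrix. The norm $\|\cdot\|$ of a matrix is its operator norm, and $\be_k$ is the $k$th unit vector.

Let $\Gamma_n$ denote a sum of $n$ independent unit-mean exponential variables. Then $\EE\ln\Gamma_n\ge\ln n-1/n$, $\EE\ln\Gamma_{n+1}-\EE\ln\Gamma_n=1/n$, and $\EE\Gamma_n^{-2}=1/((n-1)(n-2))$ for $n\ge3$. We also use Gaussian concentration \cite{BLM}: an $a$-Lipschitz function of i.i.d.\ $\mathcal{CN}(0,1)$ variables exceeds its mean by $t$ with probability at most $e^{-t^2/a^2}$.

\subsection{System Model}

The channel matrix $\bH\in\CC^{K\times M}$ has rows $\bh_1,\dots,\bh_K$, with $K\ge2$. Receiver $k$ observes $\bh_k$ times the input, plus $\mathcal{CN}(0,1)$ noise. The total input power is at most $\rho=\mathsf{SNR}$, and the transmitter knows $\bH$.

For $\bq\in[0,\infty)^K$, let $\bQ=\diag(\bq)$ and
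\[
\bW=\bH\bH^H,\qquad \bB(\bq)=\bI+\bQ^{1/2}\bW\bQ^{1/2}.
\]
With $\cQ=\{\bq\ge0:\sum_kq_k\le\rho\}$, the sum capacity is \cite{Viswanath}
\[
\csum=\max_{\bq\in\cQ}\ln\det\bB(\bq).
\]

From Section~\ref{sec:main} on, $\bH$ has i.i.d.\ $\mathcal{CN}(0,1)$ entries and $K\le M\le c_0K$ for a fixed $c_0$. Asymptotic statements refer to $K\to\infty$. Implied constants depend only on $c_0$, and never on $\rho$, $L$ or $\bq$.

\subsection{Integer-Forcing Precoding}

An IF precoder consists of a nonsingular $\bA\in\ZZ[j]^{K\times K}$ with \emph{columns} $\ba_l$, a beamformer $\bT\in\CC^{M\times K}$ with columns $\bt_l$, receiver scalars $\alpha_k$, and shaping-lattice second moments $P_l>0$. It must satisfy $\sum_lP_l\|\bt_l\|^2\le\rho$. The effective noise variance at receiver $k$ is
\[
\sigma_k^2=|\alpha_k|^2+\sum_{l=1}^KP_l|\alpha_k\bh_k\bt_l-a_{kl}|^2 .
\]
Index the streams so that $P_1\ge\dots\ge P_K$, and the receivers so that all leading principal minors of $\bA$ are nonzero. Then the rates
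\begin{equation}\label{eq:rates}
\ln^+(P_k/\sigma_k^2),\qquad k\in[K],
\end{equation}
are achievable \cite[Sec.~VI]{He}.\footnote{The result is stated in \cite{He} for real channels. Our precoders have a unit triangular $\bA$, whose real representation has all principal minors equal to one, so the real statement applies to them directly.}

\section{Problem Statement}\label{sec:problem}

Let $R_L$ be the supremum of the sum of \eqref{eq:rates} over all IF precoders in which $P_1,\dots,P_K$ take at most $L$ distinct values. Then $R_1$ is the optimum posed in \cite[Sec.~III]{Silva}. Imposing also $\bA=\bI$ gives the optimal linear precoding rate $R_{\mathrm{lin}}$. Our goal is to determine $R_L$.

We first remove the ordering conditions and the positive parts.

\begin{lemma}\label{lem:plus}
$R_L$ is the supremum of $\sum_k\ln(P_k/\sigma_k^2)$ over the same precoders, with no condition on the indexing.
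\end{lemma}
\begin{IEEEproof}
This sum does not depend on the indexing, and a valid indexing always exists, by row pivoting. So its supremum is at most $R_L$.

Conversely, take a validly indexed precoder, and let $\cS$ be the set of receivers with positive rate. For each $n$, the rows of $\bA$ in $\cS\cap[n]$ are independent on the first $n$ columns. Choosing columns greedily from the left therefore gives a set $\cS'$ such that the $\cS\times\cS'$ submatrix is nonsingular and $|\cS'\cap[n]|\ge|\cS\cap[n]|$ for all $n$. Hence $\prod_{l\in\cS'}P_l\ge\prod_{k\in\cS}P_k$.

Set $\bt_l=0$ for $l\notin\cS'$ and $\alpha_k=0$ for $k\notin\cS$. Keep $\bA$ on $\cS\times\cS'$, put a permutation matrix on $\cS^c\times\cS'^c$, and put zeros elsewhere. For $k\in\cS$, $\sigma_k^2$ does not increase. The remaining $\sigma_k^2$ are exactly the $P_l$ with $l\notin\cS'$. So the new value of $\sum_k\ln(P_k/\sigma_k^2)$ is at least the original sum rate.
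\end{IEEEproof}

\subsection{An Equivalent Objective Function}

Fix $\bq$ and write $\bB=\bB(\bq)$. For $\cU\subseteq[K]$ and $\bx\in\CC^K$, define
\begin{align}
\bSig_\cU&=\Bigl(\bI+\sum_{i\in\cU}q_i\bh_i^H\bh_i\Bigr)^{-1},\nonumber\\
N_\cU(\bx)&=\min_{\bt\in\CC^M}\Bigl\{\|\bt\|^2+\sum_{i\in\cU}|\sqrt{q_i}\,\bh_i\bt-x_i|^2\Bigr\}\label{eq:N}\\
&=\bx_\cU^H(\bB_\cU)^{-1}\bx_\cU .\nonumber
\end{align}
The subscript is dropped when $\cU=[K]$. Note that $N_\cU$ increases with $\cU$, while $\bSig_\cU$ decreases with $\cU$ and $\bq$. If $\cS\cap\cU=\emptyset$ and $\bx$ vanishes on $\cU$, then substituting $\bt=\bSig_\cU^{1/2}\bt'$ in \eqref{eq:N} gives
\begin{equation}\label{eq:schur}
N_{\cS\cup\cU}(\bx)=\bx_\cS^H\bigl(\bI+\bQ_\cS^{1/2}\bH_\cS\bSig_\cU\bH_\cS^H\bQ_\cS^{1/2}\bigr)^{-1}\bx_\cS .
\end{equation}

For a nonsingular $\bD=\diag(d_1,\dots,d_K)$, put
\begin{equation}\label{eq:rk}
u_k=P_kN(\bD\ba_k),\qquad r_k=\ln(P_k|d_k|^2)+1-u_k .
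\end{equation}
Let $\Phi_L(\bq)$ be the supremum of $\sum_kr_k$ over all such $\bD$, all nonsingular $\bA\in\ZZ[j]^{K\times K}$, and all $P_k>0$ taking at most $L$ values.

\begin{theorem}\label{thm:dual}
For every $\bH$, $R_L=\sup_{\bq\in\cQ}\Phi_L(\bq)$. Given $\bq\in\cQ$, $\bD$, $\bA$ and the $P_k$, a sum rate of at least $\sum_kr_k$ is achieved with the same $\bA$ and $P_k$, and with $\bT$ proportional to $\bH^H\bQ^{1/2}\bB^{-1}\bD\bA$.
\end{theorem}
\begin{IEEEproof}
Whenever $d_k\alpha_k=c\sqrt{q_k}$ for all $k$ and some $c\ge0$,
\begin{equation}\label{eq:wmse}
\sum_k|d_k|^2\sigma_k^2=c^2\sum_kq_k+\sum_lP_l\|c\,\bQ^{1/2}\bH\bt_l-\bD\ba_l\|^2 .
\end{equation}

Given a precoder, choose $d_k$ with $|d_k|=1/\sigma_k$ and $d_k\alpha_k\ge0$. Choose $c$ and $\bq$ with $d_k\alpha_k=c\sqrt{q_k}$ and $\sum_kq_k=\rho$. The left side of \eqref{eq:wmse} is $K$. Since $c^2\rho\ge\sum_lP_l\|c\bt_l\|^2$, the right side is at least $\sum_lu_l$. Hence $\sum_k\ln(P_k/\sigma_k^2)\le\sum_kr_k$.

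Conversely, let $\bt_l'=\bH^H\bQ^{1/2}\bB^{-1}\bD\ba_l$, the minimizer in \eqref{eq:N}. Set $c^2=\sum_lP_l\|\bt_l'\|^2/\rho$, $\bt_l=\bt_l'/c$ and $\alpha_k=c\sqrt{q_k}/d_k$, with $\bt_l=0$ if $c=0$. The power constraint holds, and \eqref{eq:wmse} is at most $\sum_lu_l$. Summing the inequalities
\[
-\ln\sigma_k^2\ge\ln|d_k|^2+1-|d_k|^2\sigma_k^2
\]
gives $\sum_k\ln(P_k/\sigma_k^2)\ge\sum_kr_k$. Now apply Lemma~\ref{lem:plus}.
\end{IEEEproof}

When all $q_k=\rho/K$, this beamformer has the RDIF form of \cite{Silva}.

\section{Proposed Scheme}\label{sec:scheme}

Partition the receivers into groups $\cG_1,\dots,\cG_L$ and a \emph{reserve} $\cG_*$, any of which may be empty. Number the receivers consecutively in this order, and let $\cC_g=\cG_1\cup\dots\cup\cG_g$. By \eqref{eq:schur}, we may define
\begin{align*}
\nu_k&=1/N_{[k]}(\be_k)=1+q_k\bh_k\bSig_{[k-1]}\bh_k^H,\\
\mu_k&=1/N_{\cC_g}(\be_k)=1+q_k\bh_k\bSig_{\cC_g\setminus\{k\}}\bh_k^H,\quad k\in\cG_g .
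\end{align*}
Note that $\mu_k\le\nu_k$.

The idea is to give the reserve receivers a small scaling $d_k$. Whatever interference reaches them is then close to an integer multiple of $d_k$, so the other beams need not avoid them.

\begin{theorem}\label{thm:scheme}
For every $\bH$, every $\bq\in\cQ$ and every partition,
\begin{equation}\label{eq:scheme}
R_L\ge\sum_{k\notin\cG_*}\ln\mu_k+\sum_{k\in\cG_*}\ln\frac{\nu_k}{K}-\frac12 .
\end{equation}
A precoder achieving this has a unit lower triangular $\bA$ and can be computed in $O(MK^2)$ arithmetic operations.
\end{theorem}
\begin{IEEEproof}
Let $m=|\cG_*|$, and set
\[
\begin{aligned}
P_k&=K^{2g},& d_k^2&=\mu_k/P_k,& n_k&=|\cC_g|&&(k\in\cG_g),\\
P_k&=K^{2L},& d_k^2&=\nu_k/(KP_k),& n_k&=k&&(k\in\cG_*).
\end{aligned}
\]
Let $\bB=\bG\bG^H$ be the Cholesky factorization, with $\bG$ lower triangular. Its diagonal entries are $\sqrt{\nu_i}$, and
\[
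N_{[n]}(\bx)=\sum_{i\le n}|(\bG^{-1}\bx)_i|^2 .
\]
Moreover, $\sqrt{\nu_i}(\bG^{-1}\bx)_i$ is $x_i$ minus a linear function of $x_1,\dots,x_{i-1}$.

Let the first $n_k$ entries of $\ba_k$ agree with $\be_k$. For $i>n_k$ in increasing order, choose $a_{ik}\in\ZZ[j]$ to minimize $|(\bG^{-1}\bD\ba_k)_i|^2$. The minimum is at most $d_i^2/(2\nu_i)$, so
\[
u_k\le P_kd_k^2N_{[n_k]}(\be_k)+\frac12\sum_{i>n_k}\frac{P_kd_i^2}{\nu_i}.
\]
The first term is $1$ if $k\notin\cG_*$ and $1/K$ if $k\in\cG_*$. A summand is at most $1/K$ if $i\in\cG_*$. Otherwise $i$ lies in a later group than $k$, and the summand is at most $K^{-2}$. Therefore
\begin{equation}\label{eq:sumu}
\sum_ku_k\le K-m+\frac mK+\frac m2+\frac12\le K+\frac12,
\end{equation}
and the term $1/2$ is absent if $L=1$. Now \eqref{eq:scheme} follows from \eqref{eq:rk} and Theorem~\ref{thm:dual}. The computation consists of one factorization and a bounded number of triangular solves and matrix-vector products per column.
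\end{IEEEproof}

The construction of $\bD$ and $\bA$, and the bound \eqref{eq:sumu}, use only that $\bB$ is positive definite.

\section{The Optimal Sum Rate under Rayleigh Fading}\label{sec:main}

Let $\tau_\cU=\tau_\cU(\bq)$ be the unique positive solution of
\begin{equation}\label{eq:tau}
F(t)\triangleq t+\sum_{i\in\cU}\psi(q_it)=M .
\end{equation}
The function $F$ has slope at least one. Hence $\tau_\cU$ decreases with $\cU$ and $\bq$, and
\begin{equation}\label{eq:taulip}
M-|\cU|\le\tau_\cU\le M,\qquad \tau_{\cU\setminus\cS}\le\tau_\cU+|\cS| .
\end{equation}
If $n$ members of $\cU$ have $q_i\ge q_0>0$, then $\tau_\cU\le M-n+K/(q_0\tau_\cU)$. Treating the cases $\tau_\cU\ge\sqrt{K/q_0}$ and $\tau_\cU<\sqrt{K/q_0}$ separately gives
\begin{equation}\label{eq:taustrong}
\tau_\cU\le M-n+\sqrt{K/q_0}.
\end{equation}

Define the deterministic quantities
\begin{equation}\label{eq:V}
V_L(\bq)=\max\Bigl\{\sum_{g=1}^L\sum_{k\in\cG_g}\ln(1+q_k\tau_{\cC_g})+\sum_{k\in\cG_*}\ln^+q_k\Bigr\}
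\end{equation}
and $V_L=\max_{\bq\in\cQ}V_L(\bq)$. The maximum in \eqref{eq:V} is over all partitions $\cG_1,\dots,\cG_L,\cG_*$ of $[K]$.

\begin{theorem}\label{thm:main}
Uniformly over $\rho>0$, $L\ge1$ and $K\le M\le c_0K$,
\[
\EE\,|R_L-V_L|=O(\epsilon_KK).
\]
The average sum rate $V_L-O(\epsilon_KK)$ is achieved by the precoder of Theorem~\ref{thm:scheme}, with $\bq$ and the partition chosen independently of $\bH$.
\end{theorem}

We prove $\EE R_L\ge V_L-O(\epsilon_KK)$ in Section~\ref{ssec:ach} and $\EE\max\{R_L-V_L,0\}=O(\epsilon_KK)$ in Section~\ref{ssec:conv}. Together these give the theorem.

Both parts use the benchmark $\Omega(\bq)=\sum_k\ln(1+q_kM)$. We have
\begin{equation}\label{eq:crude}
\ln(1+q_kM)\le\ln^+q_k+\lambda+O(1).
\end{equation}
Placing $\lceil K/\lambda\rceil$ receivers in $\cG_*$ and the rest in $\cG_1$ gives $\tau_{\cC_1}\ge K/\lambda$. Hence
\begin{equation}\label{eq:omega}
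V_L(\bq)\ge\Omega(\bq)-O(K\ln\lambda).
\end{equation}

\subsection{Achievability}\label{ssec:ach}

\begin{lemma}\label{lem:trace}
Fix $\bq$ and $\cU$, and let $t=\EE\tr\bSig_\cU$. Then
\[
\tau_\cU-1\le t\le\tau_\cU+O(K^{3/4}).
\]
For $k\in\cU$, the variable $\xi_k=\bh_k\bSig_{\cU\setminus\{k\}}\bh_k^H$ satisfies $\EE(\xi_k-t)^2=O(K)$.
\end{lemma}
\begin{IEEEproof}
Removing one index from $\cU$ increases $\tr\bSig_\cU$ by an amount in $[0,1]$. By the Efron--Stein inequality \cite{BLM}, $\tr\bSig_\cU$ has variance at most $K$. Given the other rows, $\xi_k$ has mean $\tr\bSig_{\cU\setminus\{k\}}$ and variance at most $M$. This proves the last claim, and also $\EE\xi_k\le t+1$.

Taking the trace of $\bSig_\cU\bSig_\cU^{-1}=\bI$ and using the rank-one inversion formula gives
\[
M=\tr\bSig_\cU+\sum_{k\in\cU}\psi(q_k\xi_k).
\]
Since $\psi$ is concave and increasing, taking expectations gives $M\le F(t+1)$, so $\tau_\cU\le t+1$. Also $|\psi(q_kt)-\psi(q_k\xi_k)|\le|\xi_k-t|/t$, so $F(t)-M\le O(K^{3/2})/t$. Thus $t-\tau_\cU\le\min\{t,O(K^{3/2})/t\}=O(K^{3/4})$.
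\end{IEEEproof}

Take $\bq$ and a partition attaining $V_L$. To \emph{switch off} a receiver is to set $q_k=0$ and place it in $\cG_1$. Switch off every reserve receiver with $q_k\le1$, which does not change the objective. Each remaining reserve receiver contributes $\ln q_k\le\ln(1+q_kM)-\lambda$. By optimality and \eqref{eq:omega}, there are $O(K\ln\lambda/\lambda)$ of them.

Next move $\lceil K/\lambda^2\rceil$ further receivers to the reserve, and again switch off those with $q_k\le1$. No $\tau_{\cC_g}$ decreases, so by \eqref{eq:crude} the objective drops by $O(K/\lambda)$. Now at most $K-K/\lambda^2$ members of $\cC_L$ have $q_k>0$, and
\begin{equation}\label{eq:m}
m=|\cG_*|=O(K\ln\lambda/\lambda),\qquad m\ln(e^2K/m)=O(\epsilon_KK).
\end{equation}

We apply Theorem~\ref{thm:scheme}. Observe that $\bSig_\cU$ dominates the projection onto the common null space of the rows $\bh_i$ with $i\in\cU$ and $q_i>0$.

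For $k\in\cG_g$, write $\mu_k=1+q_k\xi_k$ and $\tau=\tau_{\cC_g}$. By this observation, $\xi_k$ stochastically dominates $\Gamma_n$ for some $n\ge K/\lambda^2$. By Lemma~\ref{lem:trace} and the Cauchy--Schwarz inequality,
\[
\EE\ln\frac{1+q_k\tau}{\mu_k}\le\EE\frac{\max\{\tau-\xi_k,0\}}{\xi_k}=O\Bigl(\frac{\lambda^2}{\sqrt K}\Bigr).
\]
For $k\in\cG_*$, the ratio $\nu_k/q_k$ dominates $\Gamma_{K-k+1}$, so
\[
\sum_{k\in\cG_*}\EE\ln\frac{\nu_k}{Kq_k}\ge\sum_{i=1}^m\Bigl(\ln\frac iK-1\Bigr)\ge-m\ln\frac{e^2K}{m}.
\]
Together with \eqref{eq:m}, this proves $\EE R_L\ge V_L-O(\epsilon_KK)$.

\subsection{Small Sets of Receivers}

The converse must allow $\bq$ to depend on $\bH$. The next lemma shows that, whatever $\bq$ is, no small set of receivers is unusually well placed once a few exceptional receivers have been removed. Let
\[
\delta=\lambda^{-3},\qquad s=\lfloor K/\lambda^{14}\rfloor .
\]

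\begin{lemma}\label{lem:sparse}
With probability $1-O(e^{-K})$, we have $\|\bH\|^2\le16M$ and the following property. For every $\bq\in[0,\infty)^K$ there is a set $\cE$ with $|\cE|\le K/\lambda^6$ such that
\begin{equation}\label{eq:sparse}
\bigl\|\bH_\cS\,\bSig_{(\cE\cup\cS)^c}(\bq)\,\bH_\cS^H\bigr\|\le\tau(\bq)+2\delta K
\end{equation}
for every $\cS$ disjoint from $\cE$ with $|\cS|\le s$.
\end{lemma}
\begin{IEEEproof}
The real and imaginary parts of $\bH$ each have expected norm at most $\sqrt{2M}$ \cite{Vershynin}. Concentration then gives $\PP(\|\bH\|>4\sqrt M)\le e^{-K}$.

Call $\bq$ a \emph{grid point} if its entries lie in $K^{-2}\ZZ\cap[0,K^{-1/2}]$. There are $e^{O(K\lambda)}$ grid points.

\emph{Step 1: traces.} The differential of $\bH\mapsto\tr\bSig(\bq)$ is $-2\,\mathrm{Re}\tr(\bSig^2\bH^H\bQ\,d\bH)$. The matrix $\bQ^{1/2}\bH\bSig^2$ has $K$ singular values, each of the form $x/(1+x^2)^2\le1/2$. At a grid point the map is therefore $K^{1/4}$-Lipschitz. By Lemma~\ref{lem:trace} and concentration,
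\begin{equation}\label{eq:trunif}
\tr\bSig(\bq)\le\tau(\bq)+\delta K/4
\end{equation}
fails with probability at most $\exp(-\delta^2K^{3/2}/64)$. So \eqref{eq:trunif} holds at all grid points with probability $1-O(e^{-K})$.

\emph{Step 2: one set.} Fix $\cS$ with $|\cS|\le s$ and a deterministic matrix $0\preceq\bSig\preceq\bI$. For a unit vector $\bv$, the quantity $\|\bv^H\bH_\cS\bSig^{1/2}\|$ is $1$-Lipschitz in $\bH_\cS$ and has mean at most $\sqrt{\tr\bSig}$. It exceeds $\sqrt{\tr\bSig}+\delta K/(8\sqrt M)$ with probability at most $\exp(-\delta^2K/(64c_0))$.

The unit sphere of $\CC^{|\cS|}$ has a $(1/K)$-net of size at most $(1+2K)^{2s}=e^{o(\delta^2K)}$. The maximum over the net is at least $(1-1/K)\|\bH_\cS\bSig^{1/2}\|$. Hence, for some $c_1>0$,
\begin{equation}\label{eq:oneset}
\PP\bigl(\|\bH_\cS\bSig\bH_\cS^H\|>\tr\bSig+\delta K/2\bigr)\le e^{-c_1\delta^2K}.
\end{equation}

\emph{Step 3: many sets.} Let $r=\lfloor\lambda^8\rfloor$. Fix a grid point and disjoint nonempty sets $\cS_1,\dots,\cS_r$ of size at most $s$, with union $\cU$. Condition on the rows outside $\cU$. The $r$ events
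\begin{equation}\label{eq:bad}
\|\bH_{\cS_i}\bSig_{\cU^c}\bH_{\cS_i}^H\|>\tr\bSig_{\cU^c}+\delta K/2
\end{equation}
are then independent. By \eqref{eq:oneset}, they all occur with probability at most $e^{-c_1r\delta^2K}$, where $r\delta^2\sim\lambda^2$. There are at most $e^{O(K\lambda)}(r+1)^K$ choices of grid point and sets. So, with probability $1-O(e^{-K})$, there is no choice for which all $r$ events occur. Assume this and \eqref{eq:trunif} from now on.

\emph{Step 4: deletion.} Fix a grid point and start with $\cE=\emptyset$. As long as some $\cS$ disjoint from $\cE$, with $|\cS|\le s$, satisfies
\[
\|\bH_\cS\bSig_{(\cE\cup\cS)^c}\bH_\cS^H\|>\tau(\bq)+\delta K,
\]
add $\cS$ to $\cE$.

Suppose that $r$ sets $\cS_1,\dots,\cS_r$ are added, with union $\cU$. By monotonicity, each inequality remains true with $\bSig_{\cU^c}$ in place of $\bSig_{(\cE\cup\cS)^c}$. Zeroing the entries in $\cU$ gives another grid point, so \eqref{eq:trunif} and \eqref{eq:taulip} yield
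\[
\tr\bSig_{\cU^c}\le\tau(\bq)+rs+\delta K/4\le\tau(\bq)+\delta K/2 .
\]
Thus all the events \eqref{eq:bad} occur, a contradiction. The process therefore stops with $|\cE|\le rs\le K/\lambda^6$. At that point \eqref{eq:sparse} holds with $\delta K$ in place of $2\delta K$.

\emph{Step 5: general $\bq$.} Let $\hat\bq\le\bq$ be the largest grid point below $\bq$, and use its set $\cE$. Passing from $\hat\bq$ to $\bq$ only decreases the left side of \eqref{eq:sparse}. Put $t=\tau(\hat\bq)$. For each $k$, either $q_k-\hat q_k\le K^{-2}$ or $\hat q_k\ge K^{-1/2}/2$. Hence
\[
\psi(q_kt)-\psi(\hat q_kt)\le M/K^2+2\sqrt K/t .
\]
By \eqref{eq:tau}, $t-\tau(\bq)\le\min\{t,\;c_0+2K^{3/2}/t\}\le\delta K$, which completes the proof.
\end{IEEEproof}

\subsection{Converse}\label{ssec:conv}

\begin{theorem}\label{thm:converse}
On the event of Lemma~\ref{lem:sparse}, for all $\bq\in[0,\infty)^K$ and all $L$,
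\[
\Phi_L(\bq)\le V_L(\bq)+O(\epsilon_KK).
\]
\end{theorem}
\begin{IEEEproof}
Fix $\bD$, $\bA$ and the $P_k$. Since $\det\bA\ne0$, we may permute the streams so that every $a_{kk}\neq0$. This does not change $\sum_kr_k$. Let
\[
w_i=\frac{|d_i|^2}{1+q_iM},\qquad \theta=\frac{32\lambda}{s},\qquad \cT_k=\{i:P_kw_i\ge\theta\}.
\]
Thus $\cT_k$ is the set of receivers whose scaling is coarse relative to stream $k$.

\emph{Step 1: a crude bound.} We have $\bB\preceq16(\bI+M\bQ)$, and nonzero Gaussian integers have modulus at least one. Hence
\begin{equation}\label{eq:ucrude}
u_k\ge\frac{P_k}{16}\sum_{i:\,a_{ik}\ne0}w_i\ge\frac{P_kw_k}{16}.
\end{equation}
Since $r_k=\ln(1+q_kM)+\ln(P_kw_k)+1-u_k$, it follows that
\begin{align}
r_k&\le\ln(1+q_kM)+\ln16+(\ln u_k+1-u_k)\nonumber\\
&\le\ln(1+q_kM)+\ln16 .\label{eq:all}
\end{align}

Call $k$ \emph{regular} if $k\in\cT_k$ and $u_k\le2\lambda$. Suppose $k$ is not regular. Then either $\ln(P_kw_k)<\ln\theta=-\lambda+O(\ln\lambda)$, or $\ln u_k+1-u_k\le-\lambda$. In both cases, using \eqref{eq:crude},
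\begin{align}
r_k&\le\ln(1+q_kM)-\lambda+O(\ln\lambda)\label{eq:irr1}\\
&\le\ln^+q_k+O(\ln\lambda).\label{eq:irr2}
\end{align}

\emph{Step 2: a partition.} List the receivers by decreasing $w_i$, so that every $\cT_k$ is a prefix of the list. Let $b=\lceil\delta K\rceil$. For each prefix $\cJ$ whose length is a multiple of $b$, apply Lemma~\ref{lem:sparse} to $\bq$ with its entries outside $\cJ$ set to zero. Call the resulting set $\cE_\cJ$. There are at most $\lambda^3+1$ such prefixes, so some set $\cE$ of size $\lceil K/\lambda^2\rceil$ contains every $\cE_\cJ$.

Let $\cG_g$ consist of the regular $k\notin\cE$ for which $P_k$ is the $g$th smallest of the distinct second moments. Put all other receivers in $\cG_*$. If $k\in\cG_g$ and $i\in\cC_g$, then $P_kw_i\ge P_iw_i\ge\theta$. Thus
\begin{equation}\label{eq:nested}
\cC_g\subseteq\cT_k\quad(k\in\cG_g),\qquad \tau_{\cC_g}\ge|\cE|\ge K/\lambda^2,
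\end{equation}
where the second statement follows from \eqref{eq:taulip}.

\emph{Step 3: receivers in the groups.} Let $k\in\cG_g$. Let $\cJ$ be the longest prefix of $\cT_k$ whose length is a multiple of $b$, and put
\[
\cS=\{i\in\cT_k\setminus\cE_\cJ:a_{ik}\ne0\},\qquad \cU=\cJ\setminus(\cE_\cJ\cup\cS).
\]
Then $k\in\cS$, and $\ba_k$ vanishes on $\cU$. By \eqref{eq:ucrude}, $|\cS|\theta/16\le u_k\le2\lambda$, so $|\cS|\le s$.

Lemma~\ref{lem:sparse} now gives $\bH_\cS\bSig_\cU\bH_\cS^H\preceq\hat\tau\bI$, where $\hat\tau=\tau_\cJ+2\delta K$. By \eqref{eq:schur},
\[
u_k\ge P_kN_{\cS\cup\cU}(\bD\ba_k)\ge\frac{P_k|d_k|^2}{1+q_k\hat\tau}.
\]
Hence $r_k\le\ln(1+q_k\hat\tau)+\ln u_k+1-u_k\le\ln(1+q_k\hat\tau)$. By \eqref{eq:taulip} and \eqref{eq:nested},
\[
\hat\tau\le\tau_{\cT_k}+b+2\delta K\le\tau_{\cC_g}+4\delta K\le(1+4/\lambda)\tau_{\cC_g}.
\]
Therefore
\begin{equation}\label{eq:reg}
r_k\le\ln(1+q_k\tau_{\cC_g})+4/\lambda .
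\end{equation}

\emph{Step 4: summation.} Let $m$ be the number of receivers that are not regular. For $k\in\cE$, \eqref{eq:all} and \eqref{eq:crude} give $r_k\le\ln^+q_k+O(\lambda)$. Combining this with \eqref{eq:irr2} and \eqref{eq:reg},
\[
\sum_kr_k\le V_L(\bq)+O(K/\lambda)+O(m\ln\lambda).
\]
On the other hand, \eqref{eq:all}, \eqref{eq:irr1} and \eqref{eq:omega} give
\[
\sum_kr_k\le V_L(\bq)+O(K\ln\lambda)-m\lambda/2 .
\]
If $m$ exceeds a suitable constant times $K\ln\lambda/\lambda$, the second bound is at most $V_L(\bq)$. Otherwise the first is $V_L(\bq)+O(\epsilon_KK)$.
\end{IEEEproof}

For any $\bH$, we have $\bB\preceq\bI+\|\bH\|^2\bQ$. The argument of Step~1 then gives $r_k\le\ln(1+q_k\|\bH\|^2)$. By \eqref{eq:omega},
\[
\Phi_L(\bq)-V_L(\bq)\le O(K\ln\lambda)+K\tr(\bW)/M .
\]
So, by the Cauchy--Schwarz inequality, the complement of the event of Lemma~\ref{lem:sparse} contributes $o(1)$ to $\EE\max\{R_L-V_L,0\}$. This completes the proof of Theorem~\ref{thm:main}.

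Three extensions need no further argument. First, we used only that $\cQ$ is compact and closed under zeroing entries. Arbitrary path gains $\beta_k>0$ are therefore covered, with the constraint $\sum_kq_k/\beta_k\le\rho$. Second, the converse used only that $\bA$ is nonsingular and that its nonzero entries have modulus at least one, so it also holds over the Eisenstein integers. Third, it applies to the IF receiver \cite{Zhan} on the uplink channel $\bH^H$, whose sum rate $K\min_k\ln^+(1/N(\ba_k))$ is at most $\Phi_1(\bq)$.

\subsection{Comparison with Linear Precoding}

\begin{corollary}\label{cor:linear}
If $\rho\le K$, then $\EE[R_1-R_{\mathrm{lin}}]=O(\epsilon_KK)$. Both $\EE R_1$ and $\EE R_{\mathrm{lin}}$ are within $O(\epsilon_KK)$ of
\begin{equation}\label{eq:lin}
\max_{0<\gamma\le\rho M}\ \min\Bigl\{K,\frac{M}{\gamma/\rho+\psi(\gamma)}\Bigr\}\ln(1+\gamma).
\end{equation}
\end{corollary}
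\begin{IEEEproof}
In Section~\ref{ssec:ach}, switch off the whole reserve. By concavity and \eqref{eq:m}, this costs at most $m\ln(\rho/m)\le O(\epsilon_KK)$. With $L=1$ and no reserve, Theorem~\ref{thm:scheme} produces $\bA=\bI$, which proves the first claim. It also follows that $V_1$ is within $O(\epsilon_KK)$ of $\max_{\bq\in\cQ}\sum_k\ln(1+q_k\tau(\bq))$.

Put $x_k=\ln(1+q_k\tau(\bq))\in[0,\ln(1+\rho M)]$. By \eqref{eq:tau}, the feasible vectors $(x_k)$ are exactly those with $\sum_k\kappa(x_k)\le M$, where
\[
\kappa(x)=(e^x-1)/\rho+1-e^{-x}.
\]
The second derivative of $\kappa$ changes sign at most once, from negative to positive. So its convex envelope on this interval is linear up to some $x_0$, and equals $\kappa$ beyond $x_0$.

Let $\bar x$ be the average of the $x_k$. Jensen's inequality for the envelope shows that $K\bar x$ is at most the expression in \eqref{eq:lin} at $\ln(1+\gamma)=\max\{\bar x,x_0\}$. Conversely, giving a common value $\gamma$ to as many receivers as the constraint allows attains \eqref{eq:lin}, up to one receiver's rate, which is $O(\lambda)$.
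\end{IEEEproof}

In particular, at any fixed SNR, the per-user gain of single-lattice IF over linear precoding vanishes as $K$ grows.

\section{Gap to Sum Capacity}\label{sec:gap}

Let $f(y)=\ln(1+y)$, $f_0(y)=y$ and $f_L=f\circ f_{L-1}$. Put $\ell=\ln\min\{K,\rho\}$ and
\[
\Delta_L=\max_{0\le y\le\ell}\bigl\{Mf_L(y)-(M-K)y\bigr\}.
\]

\begin{theorem}\label{thm:gap}
Let $K\to\infty$ and $\rho\to\infty$ at arbitrary relative speeds, and let $L\ge1$ and $M\in[K,c_0K]$ vary arbitrarily. Then
\[
\EE[\csum-R_L]=\Delta_L+o(K).
\]
For $M=K$, the gap per user is $f_L(\ell)+o(1)$.
\end{theorem}
\begin{IEEEproof}
Let $C^*=K\ln\rho+\int_{M-K}^M\ln(t/K)\,dt$. By Theorem~\ref{thm:main}, it suffices to prove that $\EE\csum=C^*+o(K)$ and $C^*-V_L=\Delta_L+o(K)$.

\emph{Step 1: the capacity.} The determinant of $\bW$ is distributed as a product of variables $\Gamma_{M-k+1}$, $k\in[K]$. So
\begin{equation}\label{eq:caplow}
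\EE\csum\ge\EE\ln\det(\rho\bW/K)\ge C^*-O(\lambda).
\end{equation}
For the other direction, put $z=K/\sqrt\rho$. Increasing each $q_k$ by $1/z$ increases $\det\bB$, and the new entries sum to at most $\rho+\sqrt\rho$. Factoring them out gives
\[
\csum\le K\ln\frac{\rho+\sqrt\rho}{K}+\ln\det(z\bI+\bW).
\]
Here $\det(z\bI+\bW)=\prod_k(z+\bh_k\bSig_{[k-1]}\bh_k^H)$, with all $q_i=1/z$. By Lemma~\ref{lem:trace} and \eqref{eq:taustrong}, the $k$th factor has mean at most $M-k+1+o(K)$. Jensen's inequality gives $\EE\csum\le C^*+o(K)$.

\emph{Step 2: an inequality.} For $a\ge b>0$, let $J(a,b)=\int_b^a\ln(t/b)\,dt$. For $y\ge0$ and $x=b(1+y)/a$, direct computation gives
\[
J(a,b)+by-af(y)=a(x-1-\ln x)\ge0 .
\]
Iterating, we obtain for $t_0\ge\dots\ge t_L>0$ that
\begin{equation}\label{eq:chain}
\sum_{g=1}^LJ(t_{g-1},t_g)+t_Ly\ge t_0f_L(y).
\end{equation}
Equality holds if $t_g=t_{g-1}/(1+f_{L-g}(y))$ for all $g$. In that case $t_L=t_0f_L'(y)$.

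\emph{Step 3: upper bound on $V_L$.} Fix $\bq\in\cQ$ and a partition. Let $v_k$ be the term of receiver $k$ in \eqref{eq:V}, and let $p_k=Kq_k/\rho$. Then $\sum_kv_k\le\sum_k(v_k-p_k+1)$.

Call $k$ \emph{strong} if $k\notin\cG_*$ and $q_k\ge\ell^4/K$. Let $n_g$ be the number of strong receivers in $\cC_g$, with $n_0=0$, and put
\[
t_g=M-n_g+K/\ell^2,\qquad t_*=M-K+K/\ell^2 .
\]
By \eqref{eq:taustrong}, $\tau_{\cC_g}\le t_g$. For a strong $k\in\cG_g$, the inequality $\ln x\le x-1$ at $x=p_k+K/(\rho t_g)$ gives
\[
v_k-p_k+1\le\ln\rho+\ln(t_g/K)+\ell^2/\rho .
\]
Any other receiver in a group has $v_k=O(\ln\ell)$, and a reserve receiver has $v_k\le\ln^+(\rho/K)+p_k$. Since $\ln^+(\rho/K)=\ln\rho-\ell$, each of these $t_L-t_*$ receivers satisfies
\[
v_k-p_k+1\le\ln\rho-\ell+O(\ln\ell).
\]

Shifting the interval of integration in $C^*$ to $[t_*,t_0]$ changes $C^*$ by $o(K)$. On this interval $\ln(t/K)\ge-2\ln\ell$. Also $\ell^2/\rho\to0$. Therefore, for some $\ell'=\ell-O(\ln\ell)$ with $\ell'\le\ell$,
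\[
C^*-\sum_kv_k\ge\sum_gJ(t_{g-1},t_g)+(t_L-t_*)\ell'-o(K).
\]
By \eqref{eq:chain}, for every $y\in[0,\ell']$ the right side is at least
\[
t_0f_L(y)-t_*y-o(K)\ge Mf_L(y)-(M-K)y-o(K).
\]
Since $f$ is increasing and $1$-Lipschitz, $f_L(\ell)-f_L(\ell')\le f(\ell)-f(\ell')=o(1)$. So the range of $y$ may be extended to $[0,\ell]$, and $C^*-V_L\ge\Delta_L-o(K)$.

\emph{Step 4: lower bound on $V_L$.} We have $f(y)\le y/2$ for $y\ge3$, and $f_n(3)\to0$. Hence $\Delta_{\lceil\lambda\rceil}\le Mf_{\lceil\lambda\rceil}(\lambda)=o(K)$. As $V_L$ increases with $L$ and $\Delta_L\ge0$, we may assume $L\le\lceil\lambda\rceil$.

Let $y$ attain $\Delta_L$. It is positive, because the objective has slope $K$ at zero. Take $t_0=M$, and take the $t_g$ that give equality in \eqref{eq:chain}. Optimality of $y$ implies $t_L=Mf_L'(y)\ge M-K$, with equality unless $y=\ell$. In the latter case $t_L\le M/(1+\ell)\le K$. In both cases,
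\begin{equation}\label{eq:slack}
\int_{M-K}^{t_L}\bigl(\ln(t/K)+\ell\bigr)\,dt\le(t_L-M+K)\,y .
\end{equation}

Set all $q_k=\rho/K$. Put $k$ in $\cG_g$ if $M-t_{g-1}<k\le M-t_g$, and in $\cG_*$ if $k>M-t_L$. Then $\tau_{\cC_g}\ge t_g$. So $v_k\ge\ln\rho+\phi(k)$, where the step function $\phi$ equals $\ln(t_g/K)$ on $(M-t_{g-1},M-t_g]$ and $-\ell$ on $(M-t_L,K]$. Its total variation is $O(\lambda^2)$, so $\sum_k\phi(k)=\int_0^K\phi+O(\lambda^2)$. By \eqref{eq:slack} and equality in \eqref{eq:chain},
\begin{align*}
C^*-V_L&\le\sum_gJ(t_{g-1},t_g)+(t_L-M+K)y+O(\lambda^2)\\
&=\Delta_L+O(\lambda^2).
\end{align*}
This completes the proof.
\end{IEEEproof}

If $M/K$ is bounded away from one, then $\Delta_1=M\ln\frac{M}{M-K}-K$ for large $\ell$. This is the large-system gap of ZF \cite{Lee}. The per-user advantage of single-lattice IF is thus confined to nearly square channels. For square channels at high SNR it is large, as we now show.

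\subsection{The Gap of DIF}

The high-SNR gap of optimal DIF \cite[Sec.~IV-B]{Silva} is
\[
\Delta_{\mathrm{DIF}}=\ln\det\bW+K\ln\Bigl(\frac1K\inf\tr(\bA^H\bD^H\bW^{-1}\bD\bA)\Bigr).
\]
The infimum is over nonsingular $\bA\in\ZZ[j]^{K\times K}$ and diagonal $\bD$ with $|\det\bD|=1$.

\begin{corollary}\label{cor:dif}
For $M=K$,
\[
K\ln(1+\ln K)-o(K)\le\EE\Delta_{\mathrm{DIF}}\le K\ln(1+\ln K).
\]
The upper bound holds for every $K\ge2$ and is achieved in $O(K^3)$ operations.
\end{corollary}
\begin{IEEEproof}
DIF is an IF precoder with $L=1$, and its sum rate is at least $\ln\det(\rho\bW/K)-\Delta_{\mathrm{DIF}}$. Take $\rho=K$. The lower bound follows from \eqref{eq:caplow} and Theorem~\ref{thm:gap}, whose proof gives $\EE R_1=C^*-Kf(\lambda)+o(K)$.

For the upper bound, run the construction of Theorem~\ref{thm:scheme} with $L=1$, with a reserve of size $m=\lfloor K/(1+\lambda)\rfloor$, and with $\bW$ in place of $\bB$. Multiplying $\bD$ by $K$ lets us take all $P_k=1$. By \eqref{eq:sumu}, $\tr(\bA^H\bD^H\bW^{-1}\bD\bA)\le K$. Normalizing $\bD$ and using $\det\bW=\prod_k\nu_k$, we get
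\[
\Delta_{\mathrm{DIF}}\le\sum_{k\le K-m}\ln\frac{\nu_k}{\mu_k}+m\lambda .
\]
Here $\nu_k$ is the squared distance from $\bh_k$ to the span of the earlier rows, so it is distributed as $\Gamma_{K-k+1}$. Likewise $\mu_k$ is distributed as $\Gamma_{m+1}$. Hence
\begin{align}
\EE\Delta_{\mathrm{DIF}}&\le m\lambda+\sum_{i=m+1}^K\frac{K-i}{i}=\sum_{i=1}^K\min\Bigl\{\lambda,\frac Ki-1\Bigr\}\label{eq:cap}\\
&\le\int_0^K\min\Bigl\{\lambda,\frac Kx-1\Bigr\}dx=K\ln(1+\lambda),\nonumber
\end{align}
as claimed.
\end{IEEEproof}

The sum in \eqref{eq:cap} is the ZF gap with each term capped at $\ln K$. The corollary shows that no choice of $\bA$ and $\bD$ improves on this by more than $o(K)$. In terms of power, ZF loses $16.3$~dB at $K=64$ and $28.3$~dB at $K=1024$. DIF loses at most $7.2$~dB and $9.0$~dB, respectively.

\subsection{The Number of Shaping Lattices}

Let $\ln^{(n)}$ be the $n$-fold iterated logarithm, and let $\log^*K$ be the least $n$ with $\ln^{(n)}K\le2$.

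\begin{corollary}\label{cor:logstar}
Let $M=K$ and $\rho\ge K$. The gap per user $\EE[\csum-R_L]/K$ stays bounded if and only if $L\ge\log^*K-O(1)$. It tends to zero if and only if $L-\log^*K\to\infty$.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{thm:gap}, the gap per user is $f_L(\lambda)+o(1)$. We have $f(y)\ge\ln y$, and $f(y+1)\le\ln y+1$ for $y\ge2$. By induction,
\[
\ln^{(L+1)}K\le f_L(\lambda)\le\ln^{(L+1)}K+1,\qquad L<\log^*K .
\]
So for $L<\log^*K$, $f_L(\lambda)$ is bounded exactly when $\log^*K-L$ is bounded. At $L=\log^*K-1$ it lies in $[\ln2,3]$. After $n$ further steps it lies in $[f_n(\ln2),f_n(3)]$. Both endpoints are positive and tend to zero as $n\to\infty$.
\end{IEEEproof}

\section{Conclusion}

We have determined the optimal sum rate of IF precoding on large Rayleigh broadcast channels, to within $o(1)$ per user, for every SNR and every number of shaping lattices. The near-optimality of DIF for two receivers does not persist as $K$ grows. Still, on square channels at high SNR, one lattice reduces the power loss from order $K$ to order $\ln K$, and about $\log^*K$ lattices reduce it to a constant. A single rounding pass attains these limits.

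The error terms in our converse decay slowly, so it does not rule out useful gains from lattice reduction at moderate $K$. It also concerns the rates \eqref{eq:rates}, with one complex stream per receiver. Symbol extensions, separate coding of real and imaginary parts, overloaded channels and antenna correlation are not covered here.

\end{document}
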